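\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Sharp Superorbit Theorem}
\newtheorem*{ThB}{Holonomy Orbit Theorem}
\newtheorem*{ThC}{Odd Orbit Theorem}
\newtheorem*{ThD}{Unconditional Orbit Form Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ev}{{\bar0}}
\newcommand{\sm}{\mathrm{sm}}
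\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Superorbits, holonomy, and odd points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the orbit of a Lie supergroup through a generalised point is a relative supermanifold. The constant rank criterion of Alldridge, Hilgert and Wurzbacher is not sufficient, even for the coadjoint action of $\OSp(1|2)$. The exact condition is constant rank together with trivial holonomy. We then leave the case of constant rank. The orbit through an odd point is a locally finitely generated superspace if and only if the isotropy elements which lift to that point have finite index. Every coadjoint orbit, over any base, carries a closed non-degenerate Kirillov--Kostant--Souriau form. For odd points and for analytic points, this form makes the orbit a Poisson superspace, however singular it is.
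\end{abstract}

\maketitle

\section{Introduction}

Orbits through generalised points are more fragile than orbits through ordinary ones. Let $G=\{\pm1\}$ act on the line $X$, and regard the identity of $T=X$ as a $T$-valued point. The orbit morphism has rank zero everywhere. Yet the isotropy is the disjoint union of a line and a point, and the orbits sweep out two crossing lines in $T\times X$. Neither is a manifold over $T$.

The theory of such orbits in supergeometry is due to A.~Alldridge, J.~Hilgert and T.~Wurzbacher \cite{AHW}. Let a Lie supergroup $G$ act on a supermanifold $X$, and let $x\colon T\to X$ be a morphism from a locally finitely generated superspace. Their Superorbit Theorem asserts that the isotropy $G_x$ is a Lie supergroup over $T$ precisely when the orbit morphism $a_x$ has locally constant rank, and that the orbit is then a supermanifold over $T$. The example shows that the rank condition is not sufficient. The same failure occurs for the coadjoint action of the connected supergroup $\OSp(1|2)$, with one odd parameter (Example~\ref{ex:osp}). At the same time, the rank condition excludes many of the odd points for which the theory was designed.

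The missing invariant is holonomy. If $a_x$ has locally constant rank, then near each $t\in T_0$ the point $x$ can be moved into a slice at $p=x_0(t)$. The component group of the ordinary isotropy at $p$ acts on the resulting germs. We say that $x$ has \emph{trivial holonomy} if its germ is fixed, for every $t$.

\begin{ThA}
For every $x\colon T\to X$, the following are equivalent:
\begin{enumerate}
\item $G_x$ is a Lie supergroup over $T$;
\item $a_x$ has locally constant rank and $x$ has trivial holonomy;
\item the orbit sheaf $G\cdot x$ is representable by a locally finitely generated superspace;
\item the orbit exists as a universal categorical quotient among locally finitely generated superspaces over $T$.
\end{enumerate}
In this case, the orbit is a supermanifold over $T$, equivariantly and locally embedded in $T\times X$.
\end{ThA}

No smoothness is assumed in (iii) or (iv). That (i) implies constant rank and the existence of a smooth orbit is the part of the Superorbit Theorem of \cite{AHW} which stands. For ordinary points, (ii) is automatic, and one recovers the orbit theorem of Kostant \cite{Kos}, Boyer--S\'anchez-Valenzuela \cite{BSV} and Balduzzi--Carmeli--Cassinelli \cite{BCC}. The rank condition alone characterises something weaker.

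\begin{ThB}
The morphism $a_x$ has locally constant rank if and only if it factors through a homogeneous, possibly non-separated, supermanifold over $T$ immersed in $T\times X$. There is then a terminal such factorisation. Its fibres are the holonomy coverings of the ordinary orbits.
\end{ThB}

Without any rank condition, the orbit still exists as a locally super-ringed space $Q_x$, the coequaliser of the action of $G_x$ on $T\times G$. In \cite{AHW}, this space is computed for two odd points of non-constant rank. It is locally finitely generated for one and not for the other. We decide the question for all odd points, in the real and the holomorphic categories.

\begin{ThC}
Let $T=\A^{0|q}$, let $p$ be the ordinary point underlying $x$, and let $G_0$ be second countable. Then $Q_x$ is locally finitely generated if and only if the image of
\[
\{g\in G(T)\mid g\cdot x=x\}\longrightarrow (G_p)_0
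\]
has finite index.
\end{ThC}

The second main theorem of \cite{AHW} provides a supersymplectic form on the coadjoint orbit through $f\colon T\to\g^*$, provided that $G_f$ is a Lie supergroup over $T$. We remove this hypothesis.

\begin{ThD}
For every $f$, the orbit sheaf $G\cdot f$ carries a canonical even, closed, non-degenerate $2$-form over $T$. In the analytic categories, it identifies the tangent and cotangent modules at every point. If $f$ is analytic or $T=\A^{0|q}$, then $Q_f$ is a Poisson superspace over $T$ whose only Casimirs come from $T$.
\end{ThD}

The last assertion fails for some smooth $f$ that vanish to infinite order (Example~\ref{ex:flat}). One question remains open here: we do not decide when $Q_x$ is locally finitely generated for general $T$. Example~\ref{ex:gl2} shows that the finite index criterion does not extend to all bases.

\medskip\noindent
Our holonomy is the one familiar from foliations \cite{MM}, and its effect on isotropies is known in the ungraded setting. For a regular Lie groupoid, the identity components of the isotropy groups form a smooth bundle \cite{Moe}, while the full isotropy need not \cite{Sch}. On a non-singular sheet of a reductive Lie algebra, A.~Fr\"uh \cite{Fru} replaces the centraliser by a smooth subgroup scheme of finite index. These are the closest precedents we know for the first two theorems. Orbits of algebraic supergroups through rational points are treated by Bovdi--Zubkov \cite{BZ}. G.~Tuynman \cite{Tuy,Tuy26} handles non-even functionals differently, using odd and inhomogeneous forms. Our description of forms on a quotient sheaf is borrowed from diffeology \cite{IZ}, and our bracket is that of admissible functions for a presymplectic form \cite{Cou}.

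\medskip\noindent
Section~\ref{sec:prelim} fixes the notions of orbit. Section~\ref{sec:hol} introduces holonomy and gives the counterexamples. The first two theorems are proved in Section~\ref{sec:smooth} (Theorems~\ref{th:model} and~\ref{th:sharp}). The third is proved in Section~\ref{sec:odd} (Theorem~\ref{th:odd}), using a descent result from Appendix~\ref{app}. The fourth is proved in Section~\ref{sec:coad} (Theorems~\ref{th:form} and~\ref{th:poisson}).

\section{Superspaces and their orbits}\label{sec:prelim}

\subsection{Conventions}

We work in any of the categories of \cite{AHW}. Thus $\Bbbk\subseteq\K$ are each $\R$ or $\mathbb C$, even coordinates take values in $\Bbbk$, and functions are $\K$-valued and either smooth or analytic. A \emph{space} is a locally finitely generated superspace \cite{Sing}, and $R_0$ is the topological space underlying $R$. A \emph{Weil superalgebra} is a finite-dimensional local supercommutative $\K$-superalgebra $C$ with residue field $\K$. A \emph{Weil point} of $R$ is a morphism $\Spec C\to R$. We use three facts.
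\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Spaces embed locally in affine superspaces and admit finite limits. Morphisms to superdomains are given by coordinates \cite[Theorems A, B]{Sing}.
\item A function on a space vanishes if it vanishes at all Weil points. This is the tidiness condition of \cite{Sing}.
\item A morphism over $T$ between open subspaces of spaces $T\times\A^{m|n}$ is a local isomorphism wherever its fibrewise tangent map is invertible \cite[Appendix A]{AHW}.
\end{enumerate}
A space is \emph{smooth over $T$} if it is locally isomorphic over $T$ to open subspaces of spaces $T\times\A^{m|n}$. It is a \emph{supermanifold over $T$} if, in addition, it is \emph{separated}, that is, its diagonal over $T$ is closed. By (S3), submersions and immersions over $T$ have the usual normal forms. If $V$ is a connected superdomain, a function on $T\times V$ whose derivatives along $V$ vanish comes from $T$. Indeed, (S2) reduces this to $T=\Spec C$, where the structure sheaf is $C\otimes\OO_V$.

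\subsection{Three notions of orbit}

Fix a Lie supergroup $G$ with Lie superalgebra $\g$, a $G$-supermanifold $X$, a space $T$, and $x\colon T\to X$. Put $G_T=T\times G$ and $X_T=T\times X$. The \emph{orbit morphism} $a_x\colon G_T\to X_T$ sends $(t,g)$ to $(t,g\cdot x(t))$. For a space $R$ over $T$, we write $x$ also for its pullback to $R$. The \emph{isotropy} is the closed subspace $G_x\subseteq G_T$ with
\[
G_x(R)=\{g\in G(R)\mid g\cdot x=x\}.
\]
It is a group over $T$, and it is a Lie supergroup over $T$ if and only if it is smooth over $T$.

\begin{definition}[orbits]\leavevmode
\begin{enumerate}
\item The \emph{orbit sheaf} $G\cdot x$ assigns to $R/T$ the set of points in $X(R)$ which, locally on $R$, have the form $g\cdot x$. It is the quotient $G_T/G_x$ in sheaves for open covers, and its formation commutes with base change.
\item The superspace $Q_x$ is the coequaliser of $G_T\times_TG_x\rightrightarrows G_T$ in locally super-ringed spaces. It is the topological quotient, endowed with the sheaf of $G_x$-invariant functions \cite[\S3.1]{AHW}. If it is a space, it is called a \emph{weakly geometric quotient}.
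\item A morphism $G_T\to Q$ of spaces over $T$ is a \emph{universal categorical quotient} if it is a coequaliser of the same pair in spaces over $T$, and remains so after every base change $Q'\to Q$.
\end{enumerate}
\end{definition}

\section{Constant rank and holonomy}\label{sec:hol}

\subsection{Points of constant rank}

Let $\rho_x\colon\OO_T\otimes\g\to x^*\mathcal T_X$ be the infinitesimal action. For an ordinary point $p$, let $\g_p$ be the kernel and $\g\cdot p$ the image of $\rho_p$. In \cite{AHW}, $a_x$ is said to have locally constant rank if its relative tangent morphism has locally free cokernel. By equivariance, that morphism is isomorphic to the pullback of $\rho_x$ to $G_T$. So the condition means that $\rho_x$ has locally free cokernel, and we then say that $x$ has \emph{constant rank}. This is the condition on the fundamental distribution in \cite{AHW}, with its pullback read as the image of $\rho_x$. It is preserved by base change and by replacing $x$ with $\gamma\cdot x$, where $\gamma\in G(T)$.

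\begin{lemma}\label{lem:rank}
The point $x$ has constant rank if and only if, for all $t\in T_0$, every vector in $\g_{x_0(t)}$ extends to a section of $\ker\rho_x$ near $t$. This holds if $G_x$ is smooth over $T$.
\end{lemma}

\begin{proof}
If the cokernel is locally free, the image and kernel are locally direct summands, and the kernel commutes with base change. Conversely, extend a homogeneous basis of $\g_{x_0(t)}$ to sections of $\ker\rho_x$, and complete these to a local basis of $\OO_T\otimes\g$. The images of the added sections are independent at $t$. Hence they are part of a local basis of $x^*\mathcal T_X$, and the cokernel is locally free.

If $G_x$ is smooth, its relative tangent sheaf along the unit section is locally free, lies in $\ker\rho_x$, and has fibre $\g_{x_0(t)}$ at $t$.
\end{proof}

Coordinates $(y,z)$ on $X$ centred at $p$ are \emph{adapted} if $dy$ is an isomorphism on $\g\cdot p$. Any centred coordinate system can be split in this way. We call $S=\{y=0\}$ the \emph{slice} at $p$.

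\begin{lemma}[normal form]\label{lem:box}
Let $x$ have constant rank, let $(t,g)\in T_0\times G_0$, and let $(y,z)$ be adapted at $g\cdot x_0(t)$. Then $(t,g)$ has a neighbourhood $O\cong T'\times U\times V$, with fibre coordinates $(u,v)$ and $V$ connected, on which
\[
a_x(t',u,v)=\bigl(t',u,\zeta(t',u)\bigr).
\]
\end{lemma}

\begin{proof}
By (S3), the functions $u=y\circ a_x$ are part of a system of fibre coordinates $(u,v)$. Put $\zeta=z\circ a_x$. The cokernel of the tangent morphism of $a_x$ is that of the matrix $\partial\zeta/\partial v$, which vanishes at $(t,g)$. As this cokernel is locally free, the matrix vanishes near $(t,g)$.
\end{proof}

We call such an $O$ a \emph{box}.

\subsection{Holonomy}

Fix $p\in X_0$ and a slice $S$ at $p$. Two germs $w,w'\colon(R,r)\to(X,p)$ are \emph{equivalent} if $w'=\gamma\cdot w$ for a germ $\gamma\colon(R,r)\to(G,1)$. The group $(G_p)_0$ acts on the equivalence classes.

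\begin{lemma}\label{lem:hol}
A germ $w$ of constant rank is equivalent to exactly one germ $\bar w$ with values in $S$. The rule $g*\bar w=\overline{g\cdot w}$ defines an action of $\pi_0((G_p)_0)$ on the germs $(R,r)\to(S,p)$ of constant rank.
\end{lemma}

\begin{proof}
Let $g\in(G_p)_0$, take a box for $w$ at $(r,g)$, and let $g'\in(G_p)_0$ be close to $g$. The germs equivalent to $g'\cdot w$ are the $\sigma\cdot w$, where $\sigma$ is a germ of a section of the box through $(r,g')$. Such a germ has values in $S$ if and only if $u(\sigma)=0$. Sections with this property exist, and all of them give $\sigma\cdot w=(0,\zeta(\cdot,0))$. This proves existence and uniqueness. It also shows that $g\mapsto\overline{g\cdot w}$ is locally constant.
\end{proof}

\begin{definition}[holonomy]
Let $x$ have constant rank, $t\in T_0$, and $p=x_0(t)$. The \emph{holonomy set} of $x$ at $t$ is the orbit under $\pi_0((G_p)_0)$ of $\bar x$, formed from the germ of $x$ at $t$. We say that $x$ has \emph{trivial holonomy} if all its holonomy sets are singletons.
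\end{definition}

Since $\bar x$ merely represents an equivalence class, this does not depend on the slice.

\begin{proposition}\label{prop:locus}
Let $x$ have constant rank and let $(t,g)\in(G_x)_0$. The following are equivalent:
\begin{enumerate}
\item $G_x$ is smooth over $T$ near $(t,g)$;
\item a local section of $G_x\to T$ passes through $(t,g)$;
\item $g*\bar x=\bar x$.
\end{enumerate}
These points form an open subgroup $G_x^\sm$ of $G_x$. It is closed if $T_0$ is discrete or $T$ is an analytic supermanifold.
\end{proposition}

\begin{proof}
Condition (iii) says that $\gamma g\cdot x=x$ for a germ $\gamma\colon(T,t)\to(G,1)$, which is (ii). Clearly, (i) implies (ii). Take a box at $(t,g)$, with $T'$ so small that $y(x)$ maps it into $U$. Then
\[
G_x\cap O=\{u=y(x),\ \eta=0\},\qquad \eta=\zeta(\cdot,y(x))-z(x),
\]
where $\eta$ is a tuple of functions on $T'$. Condition (ii) forces $\eta=0$ near $t$, which gives (i). Local sections can be multiplied and inverted, so $G_x^\sm$ is an open subgroup.

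For the last claim, choose $T'$ connected. If $G_x^\sm$ meets $O$, then $\eta$ vanishes on a non-empty open part of $T'$. Under either hypothesis it vanishes identically, and so $(t,g)\in G_x^\sm$.
\end{proof}

\subsection{Failure of the rank criterion}

\begin{example}[one odd parameter]\label{ex:first}
Let $T=\A^{0|1}$ and $x=p+\theta v$, with $v\in T_pX$ odd. Let $[v]$ be the class of $v$ in the $G_p$-module $T_pX/\g\cdot p$. The lifts of $g\in(G_p)_0$ to $G(T)$ are the $(1+\theta\xi)g$ with $\xi\in\g$ odd. They send $x$ to $p+\theta(gv+\rho_p\xi)$. Hence $g$ lifts to $G_x(T)$ if and only if $g[v]=[v]$. Likewise, $\xi\in\g_p$ extends to a section of $\ker\rho_x$ if and only if $\xi[v]=0$. So $x$ has constant rank if and only if $\g_p[v]=0$. Smoothness of $G_x$ requires, in addition, that $(G_p)_0$ fix $[v]$.
\end{example}

\begin{example}[a coadjoint counterexample]\label{ex:osp}
Let $G=\OSp(1|2)$, with $G_0=\SL_2(\Bbbk)$, and identify $\g^*$ with $\g$. Let $e,h\in\mathfrak{sl}_2$ be the standard nilpotent and diagonal elements, and let $v_\pm$ be odd vectors of weights $\pm1$. For $p=e$, we have
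\[
\g_p=\langle e,v_+\rangle,\qquad \g\cdot p=\langle e,h,v_+\rangle,\qquad [\g_p,v_-]\subseteq\langle v_+,h\rangle.
\]
Thus $e+\theta v_-$ has constant rank. The element $-1\in(G_p)_0$ sends $[v_-]\neq0$ to its negative, so the isotropy is not a Lie supergroup over $\A^{0|1}$.
\end{example}

\begin{example}[all supergroups]\label{ex:all}
Suppose $G_0\neq1$. Then $G_0$ has a non-trivial discrete cyclic subgroup $\Gamma$. This is clear if $G_0$ is discrete. Otherwise, a non-trivial one-parameter subgroup is a closed line or is dense in a torus. Let $\Gamma$ act linearly and non-trivially on $T=\A^2$, and let $x\colon T\to(G\times T)/\Gamma$ be the inclusion. The action of $G$ is locally free, so $x$ has constant rank. But $G_x$ is the disjoint union of the fixed subspaces $T^\gamma$, $\gamma\in\Gamma$, which is not smooth over $T$.
\end{example}

\begin{remark}
The gap in \cite[\S4.3]{AHW} is the following. The section $x$ is shown to lie in the image of $a_x$ by evaluating at the unit. However, the rank theorem provides an image only locally on $G_T$. Near other points of $G_x$, the local image may be a different sheet, displaced from $x$ by the functions $\eta$ above.
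\end{remark}

\section{Existence of smooth superorbits}\label{sec:smooth}

\subsection{The holonomy orbit}

A \emph{model} of the orbit is a factorisation $a_x=j\circ\pi$ through a $G_T$-space $Q$ smooth over $T$, where $\pi$ is an equivariant surjective submersion and $j$ is an immersion, both over $T$.

\begin{theorem}\label{th:model}
A model exists if and only if $x$ has constant rank. In this case:
\begin{enumerate}
\item The sheaf $G_T/G_x^\sm$ is represented by a model $\tilde Q_x$.
\item Every model maps to $\tilde Q_x$ by a unique local isomorphism compatible with $\pi$.
\item The fibre of $\tilde Q_x$ at $t$ is a covering of the ordinary orbit through $x_0(t)$, whose fibre is the holonomy set.
\item $\tilde Q_x$ is separated if and only if $G_x^\sm$ is closed. This holds if $T_0$ is discrete or $T$ is an analytic supermanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
The composite of a submersion and an immersion has locally constant rank. Conversely, let $x$ have constant rank, and put $L=G_x^\sm$. Consider two $R$-points $b,b'$ of a box $O$, over the same point of $T$. We have $b^{-1}b'\in G_x(R)$ if and only if $u(b)=u(b')$. Since $V$ is connected, $b^{-1}b'$ then takes values in the identity components of the fibres of $G_x$, and hence in $L$. So the image of $O$ in the sheaf $G_T/L$ is represented by $T'\times U$.

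Since $L$ has local sections through all its points, the set $O_0L_0$ is open. For the same reason, a point of $G_T$ with values in $O_0L_0$ is locally the product of a point of $O$ and a point of $L$. Thus $T'\times U$ is an open subfunctor of $G_T/L$. These subfunctors cover, so they glue to a space $\tilde Q_x$ smooth over $T$. In these charts, $\pi$ is a projection and $j$ is the graph of $\zeta$. This proves (i).

For any model $Q$, the subgroup $L'=\{g\mid\pi(g)=\pi(1)\}$ is smooth over $T$, and $Q=G_T/L'$ as sheaves. As $j$ is locally an embedding, $L'$ is open in $G_x$. Hence $L'\subseteq L$. The induced morphism $Q\to\tilde Q_x$ is a submersion and an immersion, which gives (ii).

By Proposition~\ref{prop:locus}, the fibre of $L$ at $t$ is the open subgroup of $G_{x_0(t)}$ fixing $\bar x$. This gives (iii). Finally, $\pi\times\pi$ is open and surjective, and the preimage of the diagonal is $\{g^{-1}g'\in L\}$. This gives (iv).
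\end{proof}

\begin{example}[no separated model]
Let $\phi(t)=e^{-1/t}$ for $t>0$ and $\phi(t)=0$ otherwise. Let $\SL_2(\R)$ act on $\mathfrak{sl}_2\oplus\R^2$, and put
\[
\xi_t=\begin{pmatrix}0&1\\-\phi(t)&0\end{pmatrix},\qquad x(t)=\bigl(\xi_t,\phi(-t)e_1\bigr),\qquad t\in\R.
\]
The isotropy algebra at $x(t)$ is $\R\xi_t$, so $x$ has constant rank. The isotropy group is a circle containing $-1$ for $t>0$, and it is unipotent for $t<0$. For any model, $L'$ therefore contains $(t,-1)$ for all $t>0$, but not $(0,-1)$. So no model is separated.
\end{example}

\subsection{The existence criterion}

\begin{theorem}\label{th:sharp}
The following are equivalent:
\begin{enumerate}
\item $G_x$ is a Lie supergroup over $T$;
\item $x$ has constant rank and trivial holonomy;
\item $G\cdot x$ is representable by a space;
\item $G_T$ has a universal categorical quotient by $G_x$.
\end{enumerate}
In this case, $G\cdot x=Q_x=\tilde Q_x$ is a supermanifold over $T$. It maps to $X_T$ by an equivariant monomorphism which is locally an embedding.
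\end{theorem}

The passage from (iii) or (iv) to (i) rests on a rigidity property. Here $T_qQ=(\m_q/\m_q^2)^*$ denotes the Zariski tangent space.

\begin{lemma}\label{lem:rigid}
Let $a_x=j\circ\pi$, where $\pi\colon G_T\to Q$ is a $G_x$-invariant morphism to a space over $T$. Suppose that for every $t\in T_0$, the map $\g\to T_{\pi(t,1)}Q_t$ to the tangent space of the fibre is surjective. Then $G_x$ is smooth over $T$.
\end{lemma}

\begin{proof}
Fix $t$, and put $q=\pi(t,1)$ and $p=x_0(t)$. Choose adapted coordinates at $p$. Near $q$, let $\kappa$ be the morphism whose components are the projection to $T$ and $y\circ j$. A vector in the kernel of $T_q\kappa$ is tangent to $Q_t$, so it comes from some $\xi\in\g$. Then $dy(\rho_p\xi)=0$, so $\xi\in\g_p$, and the vector vanishes by the invariance of $\pi$. Thus $T_q\kappa$ is injective.

We claim that germs $\alpha,\beta\colon(R,r)\to(Q,q)$ with $\kappa\alpha=\kappa\beta$ are equal. Let $w^i$ be the coordinates of a local embedding of $Q$, centred at $q$. Let $I\subseteq\OO_{R,r}$ be the ideal generated by the $\alpha^\sharp w^i-\beta^\sharp w^i$. By Hadamard's lemma, $\alpha^\sharp-\beta^\sharp$ maps $\OO_{Q,q}$ into $I$, and hence $\m_q^2$ into $\m_rI$. Since $T_q\kappa$ is injective, each $w^i$ is a pullback under $\kappa$ modulo $\m_q^2$. Hence $I\subseteq\m_rI$, and $I=0$ by Nakayama's lemma.

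Now let $(t,g)\in(G_x)_0$. Near this point, $R=\{y\circ a_x=y(x)\}\subseteq G_T$ is smooth over $T$ and contains $G_x$. By invariance, $\pi(t,g)=q$. Apply the claim to $\pi|_R$ and to the composite of $R\to T$ with $\pi(\cdot,1)$. They agree near $(t,g)$, so $a_x=x$ there. Thus $G_x=R$ near $(t,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Lemma~\ref{lem:rank} and Proposition~\ref{prop:locus} show that (i) and (ii) are equivalent. If they hold, then $G_x^\sm=G_x$ is closed. By Theorem~\ref{th:model}, $\tilde Q_x$ is a supermanifold over $T$ representing $G\cdot x$. The morphism $\pi$ has local sections and kernel pair $G_T\times_TG_x$. These properties are stable under base change, and they make $\pi$ a coequaliser in locally super-ringed spaces. This proves (iii), (iv) and the final assertions. Note that (ii) always holds for $T=*$.

If (iii) holds, points of $(G\cdot x)_t$ with values in even or odd dual numbers lift to $G$. So Lemma~\ref{lem:rigid} applies. If (iv) holds, with quotient $Q$, then $a_x$ factors through $Q$. Base change along $Q_t\to Q$ shows that $Q_t$ is the categorical quotient of $G$ by $G_{x_0(t)}$. By the case $T=*$, the morphism $G\to Q_t$ is a submersion of supermanifolds. So Lemma~\ref{lem:rigid} applies again.
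\end{proof}

\begin{corollary}
Constant rank is equivalent to smoothness of $G_x$ whenever the groups $(G_{x_0(t)})_0$ are connected. It is equivalent to smoothness for all actions of $G$ and all points if and only if $G_0$ is trivial.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:sharp} with Example~\ref{ex:all}.
\end{proof}

\begin{example}[universality is needed]
Let $\A^{0|1}$ act on $\A^{1|1}$ by $\gamma\cdot(y,\eta)=(y,\eta+y\gamma)$, and let $x(t)=(t,0)$ on $T=\A^1$. Then $G_x=\{t\gamma=0\}$ is not smooth. The invariant functions are the $h_0(t)+h_1(t)\,t\gamma$. So $Q_x\cong T\times\A^{0|1}$ is nevertheless a supermanifold over $T$.
\end{example}

\section{Singular orbits through odd points}\label{sec:odd}

In this section, $\K=\Bbbk$, the group $G_0$ is second countable, and $T=\Spec A$ for a Weil superalgebra $A$ with maximal ideal $\m$. We call $A$ \emph{Frobenius} if the annihilator of $\m$ is a line $\K s$. Grassmann algebras are Frobenius, so this covers $T=\A^{0|q}$.

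For a supermanifold $Z$, the functor $R\mapsto Z(R\times\Spec A)$ is represented by a supermanifold $Z^A$ \cite[Theorem C]{Sing}. In particular, $G_x(A)$ is a second countable Lie group: it underlies the isotropy in $G^A$ of the ordinary point $x$ of $X^A$. Let $p$ be the point of $X$ underlying $x$, let $P=G_p$, and put
\[
\Lambda=\operatorname{im}\bigl(G_x(A)\to P_0\bigr).
\]

\begin{theorem}\label{th:odd}\leavevmode
\begin{enumerate}
\item If $\Lambda$ has finite index in $P_0$, then $Q_x$ is a space. It is locally the product of a supermanifold and the spectrum of a Weil superalgebra.
\item If $A$ is Frobenius and $Q_x$ is a space, then $\Lambda$ has finite index in $P_0$.
\item $Q_x$ is smooth over $T$ if and only if $G_x$ is.
\end{enumerate}
\end{theorem}

\subsection{The transversal algebra}

Choose adapted coordinates at $p$, with slice $S$. Let $W\subseteq G$ be a subsupermanifold through $1$ whose tangent space is complementary to $\g_p$. After shrinking $W$ and $S$, we may assume that $w\mapsto y(w\cdot p)$ is a chart on $W$, and that
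\[
W\times P\longrightarrow G\qquad\text{and}\qquad W\times S\longrightarrow X
\]
are open embeddings. Let $\Omega$ be the image of the first, and put
\[
Y=\{y\circ a_x=0\}\subseteq T\times\Omega.
\]
Then $Y$ is smooth over $T$, with fibre $P$, and is stable under right translation by $G_x(A)$. Let $B$ be the $A$-algebra of functions $b$ on $Y$ such that $b(g)=b(g')$ for all generalised points $g,g'$ of $Y$ with $g\cdot x=g'\cdot x$. Such a function has constant value on $Y_0=P_0$. So $B$ is local, with nilpotent maximal ideal.

\begin{lemma}\label{lem:B}
The superspace $Q_x$ is a space if and only if $\dim B<\infty$. In this case, it is locally isomorphic to $W\times\Spec B$.
\end{lemma}

\begin{proof}
The group $G_0$ acts transitively on $(Q_x)_0=G_0/P_0$, so it suffices to work over the open set $W_0$. Multiplication $W\times Y\to T\times\Omega$ is an isomorphism on the fibre, and hence an isomorphism by (S3). As $W\times S\to X$ is an embedding, $wg\cdot x=w'g'\cdot x$ holds if and only if $w=w'$ and $g\cdot x=g'\cdot x$. By (S2), the sections of $\OO_{Q_x}$ over $W'\subseteq W$ are therefore the functions $h$ on $W'\times Y$ whose Taylor coefficients along $W'$, at all points of $W'_0$, lie in $B$.

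Suppose that $B$ has a finite homogeneous basis $(b_i)$. Choose a dual family of functionals $\ell_i$ on $\OO(Y)$, each a finite combination of Taylor coefficients at points of $Y$. Applying $\ell_i$ in the variable $Y$ gives functions $\ell_i(h)$ on $W'$, and $h=\sum_i\ell_i(h)b_i$ by (S2). Thus $\OO_{Q_x}=\OO_W\otimes B$ over $W_0$.

Conversely, $h\mapsto h(1,\cdot)$ maps the stalk of $\OO_{Q_x}$ at the base point onto $B$, and it kills a power of the maximal ideal. If $Q_x$ is a space, that power has finite codimension.
\end{proof}

\subsection{Proof of the criterion}

We will use twice that a homomorphism of second countable Lie groups whose image has finite index is a submersion, by Sard's theorem.

\begin{proof}[Proof of Theorem~\ref{th:odd}]
(i) The map $G_x(A)\to P_0$ is a submersion. Choose a section $\sigma$ of it on a neighbourhood $D$ of $1$, with $\sigma(1)=1$. Write $P_0=\bigcup_{i=1}^nk_i\Lambda$. Take fibre coordinates on $Y$ centred at $k_i$, and let $Z_i$ be the zero locus of the even ones. Then $\OO(Z_i)$ is finite-dimensional. By (S3), the morphism
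\[
Z_i\times D\longrightarrow Y,\qquad(g,d)\longmapsto g\,\sigma(d),
\]
is a local isomorphism at $(k_i,1)$. Elements of $B$ are invariant under $G_x(A)$. So if $b\in B$ vanishes on $Z_i$, it vanishes near $k_i$, and then near $k_i\Lambda$. Hence $B$ embeds in $\bigoplus_i\OO(Z_i)$, and Lemma~\ref{lem:B} applies.

\smallskip
(ii) Suppose that $\Lambda$ has infinite index. We construct infinitely many linearly independent elements of $B$. Put $A_j=A/\m^j$, and let $\Lambda_j$ be the image of $G_x(A_j)$ in $P_0$. Since $\Lambda_1=P_0$, there is $j\geq1$ such that $\Lambda_j$ has finite index and $\Lambda_{j+1}$ does not.

Let $\Gamma\subseteq G^{A_{j+1}}$ be the Lie supergroup of those $l$ with $l\cdot x\equiv x\bmod\m^j$. It is the isotropy of an ordinary point of $X^{A_j}$. Let $M$ be the orbit of $1\in G$ under left translation by $\Gamma$. Thus $M(R)$ consists of the points of $G(R)$ which lift locally to $\Gamma$. The group $M_0=\Lambda_j$ is open and closed in $P_0$, so $M$ is a closed Lie subsupergroup of $G$.

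Trivialise $x^*\mathcal T_X$ by the coordinates, and consider the super vector spaces
\[
F=\m^j/\m^{j+1}\otimes T_pX,\qquad E=F\cap\rho_x(\m/\m^{j+1}\otimes\g).
\]
The assignment $l\mapsto l\cdot x-x$ is a morphism $\Gamma\to\A(F)$. The points of $G^{A_{j+1}}$ with the same image in $G$ as $l$ are the $\exp(\xi)l$, where $\xi$ has coefficients in the ideal generated by $\m$. By Lemma~\ref{lem:exp}, and since $l\cdot x\equiv x\bmod\m^j$, we have
\[
\exp(\xi)l\cdot x-l\cdot x=\Phi\,\rho_x(\xi),\qquad\Phi\equiv1\bmod\m.
\]
So $\exp(\xi)l$ lies in $\Gamma$ exactly when $\rho_x(\xi)\equiv0\bmod\m^j$, and the difference is then $\rho_x(\xi)$. Consequently, a change of lift alters $l\cdot x-x$ by a point of $\A(E)$, and every such point occurs. We obtain a morphism
\[
o\colon M\longrightarrow\A(F/E)
\]
with two properties.
\begin{enumerate}[label=(\alph*)]
\item If $k\in M(R)$ lifts to $G_x(R\times T)$, then $o(mk)=o(m)$ for all $m\in M(R)$. To see this, use a lift of $k$ which fixes $x$.
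\item If $m,m'\in M_0$ and $o(m)=o(m')$, then $m^{-1}m'\in\Lambda_{j+1}$. Indeed, the lifts can be chosen so that $l\cdot x=l'\cdot x$.
\end{enumerate}
By (b), some even coordinate $\varphi$ of $o$ takes infinitely many values on $M_0$. Choose a subsupermanifold $W'\subseteq G$ through $1$ such that $W'\times M\to G$ is an open embedding, and extend $\varphi$ by $\varphi(wm)=\varphi(m)$. Let $b_n$ be the function on $Y$ equal to $s\varphi^n$ over $M_0$ and to zero over $P_0\setminus M_0$. The $b_n$ are linearly independent, because $s\OO_Y\cong\OO_P$ and $\varphi$ takes infinitely many values.

It remains to show that $b_n\in B$. By (S2), we may test on points $g$ and $gk$ of $Y(C)$, where $C$ is a Weil superalgebra over $A$ and $k\in G_x(C)$. If $s=0$ in $C$, both values vanish. Otherwise, let $\bar C=C/\operatorname{Ann}_C(s)$. By Proposition~\ref{prop:descent}, the image $\bar k\in G(\bar C)$ lifts to $G_x(A\otimes\bar C)$. In particular, $\bar k\in M(\bar C)$, so both or neither of $g$ and $gk$ lie over $M_0$. If both do, (a) gives $\varphi(gk)^n=\varphi(g)^n$ in $\bar C$. This says that $b_n(gk)=b_n(g)$ in $C$.

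\smallskip
(iii) One implication is part of Theorem~\ref{th:sharp}. Let $Q_x$ be smooth over $T$. Then $\OO_{W,1}\otimes B$ is free over $A$, and hence so is $B$. An element $b$ of the maximal ideal of $B$ vanishes on the fibre $P$, since it is invariant. So $b$ is killed by the annihilator of $\m$, and freeness gives $b\in\m B$. By Nakayama's lemma, $B=A$.

The coordinates of $a_x|_Y$ belong to $B$, so $g\cdot x$ does not depend on $g\in Y$. If $\sigma$ is a section of $Y\to T$, it follows that $G_x=\sigma^{-1}Y$, which is smooth.
\end{proof}

\subsection{Examples}

\begin{example}[one odd parameter, continued]
In Example~\ref{ex:first}, $\Lambda$ is the stabiliser of $[v]$. So $Q_x$ is a space if and only if the set $P_0\cdot[v]$ is finite. This accounts for both computations in \cite{AHW}. In \cite[\S3.1]{AHW}, the group $P_0$ is trivial. For the odd Heisenberg supergroup \cite[\S6.3]{AHW}, the set $P_0\cdot[v]$ is a line. In Example~\ref{ex:osp}, it has two elements, so $Q_x$ is a space but not a supermanifold over $T$.
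\end{example}

\begin{example}[the Frobenius hypothesis is needed]\label{ex:gl2}
Let $G=\GL_2(\K)$ act on $\K^2$, and let $x=(\epsilon_1,\epsilon_2)$ over $A=\K[\epsilon_1,\epsilon_2]/\m^2$. Then $P=G$ and $\Lambda=1$. Write $b\in B$ as $c+b_1\epsilon_1+b_2\epsilon_2$, with $c$ constant. Specialising $x$ to $\epsilon v$, where $\epsilon^2=0$, shows that $v_1b_1(g)+v_2b_2(g)$ depends only on $gv$, for each fixed $v$. In terms of the columns $g_1,g_2$ of $g$, this gives
\[
b_i=F_i(g_i),\qquad F_1(g_1)+F_2(g_2)=F_3(g_1+g_2).
\]
Differentiating, we find $dF_1(g_1)=dF_2(g_2)$ for all independent $g_1,g_2$. So $F_1$ and $F_2$ are affine, and $\dim B<\infty$. Thus $Q_x$ is a space although $\Lambda$ has infinite index.
\end{example}

\section{Coadjoint superorbits without a rank condition}\label{sec:coad}

We return to the general setting. Let $f$ be an arbitrary $T$-valued point of $\g^*$, with the coadjoint action. Write $\g(R)=(\OO(R)\otimes\g)_\ev$, and similarly for $\g^*$. We use the even rules principle \cite{DM}: even graded multilinear maps are the same as multilinear maps of these even parts that are natural in $R$. This removes all signs.

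\subsection{The Kirillov--Kostant--Souriau form}

Let $\mu\in(G\cdot f)(R)$. A \emph{tangent vector} at $\mu$ is an element $\nu\in\g^*(R)$ such that $\mu+\tau\nu$ is a point of $G\cdot f$ over $R[\tau]$, where $\tau$ is even and $\tau^2=0$. Every point of $G(R[\tau])$ has the form $(1+\tau\xi)g$. So the tangent module is
\[
T_\mu=\{\nu\in\g^*(R)\mid\text{locally on }R,\ \nu=\ad^*(\xi)\mu\text{ for some }\xi\}.
\]
A \emph{covector} at $\mu$ is a natural family of linear forms on the tangent modules at all pullbacks of $\mu$. Let $T_\mu^*$ be the module of covectors. Composing with $\xi\mapsto\ad^*(\xi)\mu$ identifies it with the set of those $\lambda\in\g^*(R)$ such that
\begin{equation}\label{eq:cov}
\ad^*(\xi)\mu=0\ \Longrightarrow\ \langle\lambda,\xi\rangle=0
\qquad\text{for all }R'\to R\text{ and }\xi\in\g(R').
\end{equation}
A \emph{$2$-form over $T$} is a natural family of alternating bilinear forms on the $T_\mu$. It is \emph{closed} if its pullback along $\pi\colon G_T\to G\cdot f$ is closed over $T$. Since every morphism to $G\cdot f$ lifts locally to $G_T$, all its pullbacks to supermanifolds over $T$ are then closed. For smooth orbits, these are the usual notions.

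\begin{theorem}\label{th:form}
For every $f$, the formula
\[
\omega_\mu\bigl(\ad^*(\xi)\mu,\ad^*(\eta)\mu\bigr)=\langle\mu,[\xi,\eta]\rangle
\]
defines a closed $G$-invariant $2$-form over $T$ on $G\cdot f$. The induced map $\omega^\flat\colon T_\mu\to T_\mu^*$ is always injective. It is bijective if the local rings of $R$ are Noetherian, hence at all Weil points, and at all points in the analytic categories.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:skew}
\langle\mu,[\xi,\eta]\rangle=-\langle\ad^*(\xi)\mu,\eta\rangle=\langle\ad^*(\eta)\mu,\xi\rangle.
\end{equation}
So $\omega$ is well defined, and it is clearly invariant. In terms of \eqref{eq:cov}, we have $\omega^\flat(\nu)=-\nu$, which is injective. On left-invariant vector fields, $\pi^*\omega(\xi,\eta)=\langle f,[\xi,\eta]\rangle$. Thus $\pi^*\omega=-d\langle f,\vartheta\rangle$, where $\vartheta$ is the Maurer--Cartan form, and $\omega$ is closed.

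Now let $\lambda\in T_\mu^*$. We claim that
\begin{equation}\label{eq:formal}
\lambda\in\ad^*(\g(C))\mu\qquad\text{at every Weil point }\Spec C\to R.
\end{equation}
Let $N$ be the cokernel of the map $C\otimes\g\to C\otimes\g^*$, $\eta\mapsto\ad^*(\eta)\mu$. Form the Weil superalgebra $C'=C\oplus N$ with $N^2=0$. The quotient map $C\otimes\g^*\to N$ is the pairing with an element $\xi\in(N\otimes\g)_\ev\subseteq\g(C')$. By construction, $\langle\ad^*(\eta)\mu,\xi\rangle=0$ for all $\eta$. So $\ad^*(\xi)\mu=0$ by \eqref{eq:skew}. Now \eqref{eq:cov} gives $\langle\lambda,\xi\rangle=0$, which says that the class of $\lambda$ in $N$ vanishes. This proves \eqref{eq:formal}.

Taking $C=\OO_{R,r}/\m_r^n$, we see that $\ad^*(\xi)\mu=\lambda$ is solvable modulo every power of $\m_r$. If $\OO_{R,r}$ is Noetherian, it is solvable in $\OO_{R,r}$, by Krull's intersection theorem. Hence $\lambda$ lies in the image of $\omega^\flat$.
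\end{proof}

If $f$ has constant rank, then $\tilde Q_f\to G\cdot f$ is bijective on tangent modules. So $\omega$ pulls back to a relative supersymplectic form on $\tilde Q_f$. For trivial holonomy, this is the form of \cite{AHW}.

\subsection{The Poisson bracket}

The sections of $\OO_{Q_f}$ are the invariant functions on saturated open parts of $G_T$. Equivalently, they are the functions on open parts of the sheaf $G\cdot f$. In general, they do not all come from $T\times\g^*$, so the Lie--Poisson bracket does not by itself define a bracket on them.

\begin{theorem}\label{th:poisson}
Assume that we are in an analytic category, or that $T$ is the spectrum of a Weil superalgebra, or that $T$ is a supermanifold with local coordinates in which $f$ is analytic. Then $\omega$ defines an $\OO_T$-bilinear Poisson bracket on $\OO_{Q_f}$. Pullback of functions from $\g^*$ preserves brackets, and the Casimirs are the functions which locally come from $T$.
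\end{theorem}

\begin{proof}
Let $h$ be an even section. Its differential is a covector at each point of its domain. We first solve $\omega^\flat(X_h)=dh$ at the point $\pi$, where $R$ is open in $G_T$. After translating by the generic point of $G$, this is a linear system $\ad^*(\xi)f=\lambda$. Its coefficients are linear in the components of $f$. By \eqref{eq:formal} and Krull's theorem, it has a formal solution at every point.

In the analytic categories, Theorem~\ref{th:form} gives local solutions. In the other two cases, expand in a basis of the Weil superalgebra, if there is one, and in the odd coordinates. This yields a finite linear system for smooth functions on a domain, with constant or real analytic coefficients. By Malgrange's theorem, such a system has a smooth solution if it has a formal solution at every point \cite[Chapter VI]{Mal}, \cite[Chapitre VI]{Tou}.

Every point $\mu$ lifts locally to $G_T$, so $\omega^\flat(X_h(\mu))=dh$ has local solutions at $\mu$. They are unique, hence they glue and are natural in $\mu$. Therefore
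\[
\{h,k\}=\omega(X_h,X_k)=dh(X_k)
\]
is again a function on $G\cdot f$. This bracket is alternating and $\OO_T$-bilinear, and it satisfies the Leibniz rule.

Locally on $G_T$, lift $X_h$ to a vector field $\xi_h$ over $T$. Since $\pi^*\omega$ is closed and $\iota_{\xi_h}\pi^*\omega=dh$, Cartan's formulas give
\[
\iota_{[\xi_h,\xi_k]}\pi^*\omega=d(\xi_hk)=-d\{h,k\}.
\]
Evaluating on $\xi_l$ yields the Jacobi identity for $h,k,l$. The base change $T\times\A^{0|n}\to T$ preserves our hypotheses and tensors $\OO_{Q_f}$ with a Grassmann algebra. So the even rules extend the bracket to odd functions.

For a function $F$ on $\g^*$, we have $X_F(\mu)=\ad^*(dF)\mu$. Hence $\{F,F'\}=\langle\mu,[dF,dF']\rangle$, which is the Lie--Poisson bracket. For linear $F$, the vectors $X_F$ span all tangent modules. So a Casimir has vanishing differential over $T$, and it locally comes from $T$.
\end{proof}

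\begin{example}[the odd Heisenberg supergroup]
For the odd point of \cite[\S6.3]{AHW}, the superspace $Q_f$ is a single point with the infinite-dimensional algebra $\K\oplus\theta\,\OO(\A^{1|1})$. In coordinates $a,b$ on $\A^{1|1}$, we have $\pi^*\omega=\pm\theta\,da\wedge db$. Up to signs, the even bracket of Theorem~\ref{th:poisson} is therefore $\{\theta h,\theta k\}=\theta\,(h,k)$, where $(\cdot,\cdot)$ is the odd Poisson bracket of $\A^{1|1}$.
\end{example}

\begin{example}[flat functions]\label{ex:flat}
Let $G$ be the real Heisenberg group of dimension $3$. Let $a,b$ be linear coordinates modulo the centre, and let $z^*$ be the functional dual to the centre. In the smooth category, take $T=\A^1$ and $f=\phi(t)z^*$, where $\phi(t)=e^{-1/t^2}$. The functions $h=\phi^{1/3}a$ and $k=\phi^{1/3}b$ are invariant: they vanish at Weil points over $t=0$, and the isotropy is central elsewhere. For $t\neq0$, we have $\{h,k\}=\pm\phi^{-1/3}$, which is unbounded. So the bracket does not extend to $\OO_{Q_f}$, and $\omega^\flat$ is not surjective at $\pi$. Thus neither the Noetherian hypothesis in Theorem~\ref{th:form} nor the hypothesis of Theorem~\ref{th:poisson} can simply be dropped.
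\end{example}

\appendix

\section{Descent of isotropy over a Frobenius base}\label{app}

We keep the assumptions of Section~\ref{sec:odd}. Let $C$ be a Weil superalgebra with maximal ideal $\m_C$, and let $R$ be a space. As we are in characteristic zero, the kernel of $G(R\times\Spec C)\to G(R)$ consists of the points $\exp\xi$ with $\xi\in(\OO(R)\otimes\m_C\otimes\g)_\ev$.

\begin{lemma}\label{lem:exp}
Let $\xi$ be as above, and let $w\in X(R\times\Spec C)$ have values in a chart. In that chart,
\[
\exp(\xi)\cdot w-w=\Phi\,\rho_w(\xi)
\]
for a matrix $\Phi\equiv1\bmod\m_C$. In particular, $\exp\xi$ fixes $w$ if and only if $\rho_w(\xi)=0$.
\end{lemma}

\begin{proof}
Let $\hat\xi$ be the vector field induced by $\xi$, and let $c^i$ be the coordinates. The sum $F^i=\sum_{n\geq0}\hat\xi^n(c^i)/(n+1)!$ is finite and congruent to $c^i$ modulo $\m_C$. We have
\[
e^{\hat\xi}c^i-c^i=\hat\xi(F^i)=\sum\nolimits_k\hat\xi(c^k)\,\frac{\partial F^i}{\partial c^k}.
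\]
Now evaluate at $w$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $A$ be Frobenius, and let $C$ be a Weil superalgebra over $A$ in which $s\neq0$. Put $\bar C=C/\operatorname{Ann}_C(s)$. For every $k\in G_x(C)$, the image $\bar k\in G(\bar C)$ lifts to $G_x(A\otimes\bar C)$.
\end{proposition}

\begin{proof}
Let $\ell$ be a homogeneous functional on $A$ with $\ell(s)=1$. The pairing $\ell(aa')$ is non-degenerate, so finite free $A$-modules are injective. Hence the even $A$-linear map $sC\to A\otimes\bar C$, $sc\mapsto s\otimes\bar c$, extends to an even $A$-linear map
\[
\psi\colon C\longrightarrow A\otimes\bar C,\qquad\psi(c)\equiv\bar c\bmod\m.
\]
Composing with $\bar C\to\K$ gives an $A$-linear map $\psi_0\colon C\to A$ with $\psi_0(1)\in1+\m$ and $\psi_0(\m_C)\subseteq\m$.

We first lift the ordinary point $k_0\in P_0$ underlying $k$ to $G_x(A)$. Suppose that $\sigma\in G(A)$ lifts $k_0$ and that $x'=\sigma\cdot x$ is congruent to $x$ modulo $\m^j$. For $j=1$, we may take $\sigma=k_0$. Write $k=\exp(\xi)\sigma$, with $\xi\in(\m_C\otimes\g)_\ev$. Then $\exp(\xi)\cdot x'=x$, and Lemma~\ref{lem:exp} gives
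\[
\rho_{x'}(\xi)=\Phi^{-1}(x-x'),\qquad\Phi^{-1}\equiv1\bmod\m_C.
\]
Both $\rho_{x'}$ and $x-x'$ have coefficients in $A$. Applying $\psi_0$, we get
\[
\rho_{x'}(\psi_0\xi)\equiv x-x'\bmod\m^{j+1}.
\]
By Lemma~\ref{lem:exp} again, $\exp(\psi_0\xi)\sigma\cdot x\equiv x\bmod\m^{j+1}$. Since $\m$ is nilpotent, induction yields a lift $\sigma\in G_x(A)$ of $k_0$.

With this $\sigma$, write $k=\exp(\xi)\sigma$ once more. Now $\exp\xi$ fixes $x$, so $\rho_x(\xi)=0$. By $A$-linearity, $\rho_x(\psi\xi)=0$. The coefficients of $\psi\xi$ lie in the maximal ideal of $A\otimes\bar C$. Hence $\exp(\psi\xi)\sigma$ belongs to $G_x(A\otimes\bar C)$. Modulo $\m$, it reduces to $\exp(\bar\xi)k_0$. This is $\bar k$, because $\m$ maps to zero in $\bar C$.
\end{proof}

\end{document}
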